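\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathbf{P}}

\title{The Mercat Conjecture in rank $2$ via cuspidal rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bakker and Farkas that a general curve satisfies the Mercat Conjecture in rank $2$. In place of sheaves on $K3$ surfaces, it uses a Pl\"ucker formula and the Residue Theorem on $\pp^1$.
\end{abstract}

\maketitle

The Clifford index of a vector bundle $E$ of rank $r$ on a smooth complex curve $C$ of genus $g\geq 4$ is the number
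$$\Cliff(E):=\mu(E)-\frac{2}{r}h^0(E)+2=g+1-\frac{h^0(E)+h^1(E)}{r}.$$
Following Lange and Newstead \cite{LN}, let $\Cliff_r(C)$ be its minimum over all semistable bundles of rank $r$ with $\mu(E)\leq g-1$ and $h^0(E)\geq 2r$. For $r=1$ this is the classical invariant $\Cliff(C)$. Mercat \cite{Me} predicted that $\Cliff_2(C)=\Cliff(C)$. The prediction fails on special curves \cite{FO}, but Bakker and Farkas \cite{BF} showed that it holds generically:

\begin{theorem}\label{main}
A general curve $C$ of genus $g\geq 4$ satisfies
$$\Cliff_2(C)=\Cliff(C)=\Bigl\lfloor \frac{g-1}{2}\Bigr\rfloor.$$
\end{theorem}

The two proofs known to us both place $C$ on a $K3$ surface of Picard number one. The original one analyzes the Harder--Narasimhan filtration of a Lazarsfeld--Mukai bundle. The other, due to Feyzbakhsh and Li \cite{FL}, uses wall-crossing for Bridgeland stability conditions. We use instead the degeneration with which Eisenbud and Harris \cite{EH} proved the Brill--Noether Theorem.

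\begin{theorem}\label{cusp}
Every rational curve $R$ whose singularities are $g\geq 4$ ordinary cusps satisfies
$\Cliff_2(R)=\Cliff(R)=\bigl\lfloor \frac{g-1}{2}\bigr\rfloor$.
\end{theorem}

The idea is visible for a rank $2$ bundle of degree $d$ on $R$ with four sections. On the normalization, the sections and their first derivatives form a $4\times 4$ matrix. Its determinant has degree $2d-4$ and vanishes twice at each cusp. Unless it is identically zero, we get $d\geq g+2$, which is Mercat's bound for even $g$. If $d=g+2$, we produce a $1$-form whose residues are odd exactly at the cusps, so this case does not occur for odd $g$. For any number of sections, the determinant is replaced by the filtration by order of vanishing.

The proof of Theorem \ref{cusp} is self-contained, and includes the rank $1$ bound that it needs. Theorem \ref{main} follows by a standard specialization, recalled in Section 1, and its proof is complete at the end of Section 2.

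Bakker and Farkas also prove the equality for every hyperplane section of their $K3$ surface, which degeneration to $R$ does not give. Section 3, which is not used for Theorem \ref{main}, supplies a short proof of that statement as well.

\section{Clifford indices in families of curves}

All curves are integral and projective, of arithmetic genus $g\geq 4$, with at worst planar singularities. A torsion-free sheaf $E$ of rank $r$ has degree $\chi(E)+r(g-1)$, and on a singular curve $\Cliff_r$ is defined using semistable torsion-free sheaves. Besides the irreducibility of $\mathcal{M}_g$, we use three standard facts.

\begin{enumerate}
\item[(a)] Every smooth curve carries a pencil of degree $\lfloor\frac{g+3}{2}\rfloor$, see \cite[Chapter V]{ACGH}.
\item[(b)] A curve with planar singularities is the special fibre of a flat projective one-parameter family whose other fibres are smooth.
\item[(c)] In a flat projective family of curves over a variety $T$, the fibres carrying a semistable torsion-free sheaf of given rank and degree with $h^0\geq n$ form a closed subset of $T$.
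\end{enumerate}

Fact (c), which the proofs via $K3$ surfaces also need, comes from the construction of the relative moduli space \cite[Theorem 1.21]{Si}. The semistable sheaves are parametrized by an open subset of a Quot scheme, having a good quotient that is projective over $T$. The locus $h^0\geq n$ is closed and invariant, so its image in $T$ is closed.

By (a)--(c), every curve $C$ carries a rank $1$ torsion-free sheaf of degree $\lfloor\frac{g+3}{2}\rfloor\leq g-1$ with at least two sections. Since $\Cliff(L\oplus L)=\Cliff(L)$, we obtain
\begin{equation}\label{upper}
\Cliff_2(C)\leq \Cliff(C)\leq \Bigl\lfloor \frac{g-1}{2}\Bigr\rfloor.
\end{equation}

Set $e:=\lfloor g/2\rfloor$. The inequality $\Cliff_2(C)<\lfloor\frac{g-1}{2}\rfloor$ means that there is a semistable torsion-free sheaf $E$ of rank $2$ for which $n:=h^0(E)$ and $m:=h^1(E)$ satisfy
\begin{equation}\label{bad}
m\geq n\geq 4 \quad\text{and}\quad n+m>2e+4.
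\end{equation}
Our task is to exclude such sheaves. The corresponding statement for torsion-free sheaves $L$ of rank $1$ is
\begin{equation}\label{rankone}
h^0(L)+h^1(L)\leq e+2\quad\text{whenever}\quad h^0(L),\,h^1(L)\geq 2.
\end{equation}
Semistability enters only through the next observation, which goes back to Mercat \cite{Me}.

\begin{lemma}\label{subpencil}
Assume that \eqref{rankone} holds on $C$, and let $E$ be as in \eqref{bad}. Then every rank $1$ subsheaf $L\subset E$ has $h^0(L)\leq 1$.
\end{lemma}

\begin{proof}
Suppose $h^0(L)\geq 2$. We may take $L$ saturated, so that $Q:=E/L$ is torsion-free. Semistability gives $h^0(L)-h^1(L)\leq \frac{n-m}{2}\leq 0$. Hence \eqref{rankone} applies to $L$, and $h^0(L)+h^1(L)\leq e+2<\frac{n+m}{2}$. It follows that $h^0(L)<\frac n2$ and $h^1(L)\leq e<m-2$. Thus $h^0(Q),h^1(Q)\geq 2$, and adding \eqref{rankone} for $L$ and $Q$ gives $n+m\leq 2e+4$, a contradiction.
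\end{proof}

\section{Sheaves on cuspidal rational curves}

Let $R$ be as in Theorem \ref{cusp}. The normalization $\pp^1\to R$ is a homeomorphism, and we identify the two spaces. Write $\cO$ and $K$ for the structure sheaf and the canonical bundle of $\pp^1$, and $D$ for the reduced divisor of degree $g$ formed by the cusps. Fix an affine coordinate $x$. At a point $q$ we use the local coordinate $t=x-q$, or $t=1/x$ if $q=\infty$, and a prime denotes $d/dt$. At a cusp, $\cO_R=\mathbb{C}+t^2\cO$.

Let $E$ be a torsion-free sheaf of rank $r$ and degree $d$ on $R$. We first move it to $\pp^1$ without changing its degree.

\begin{lemma}\label{lift}
There is a vector bundle $F$ of degree $d$ on $\pp^1$ with $F(-2D)\subset E\subset F$, such that:
\begin{enumerate}
\item[(i)] $E/F(-2D)$ has length $r$ at each cusp;
\item[(ii)] if local sections $u_i$ of $\cO$ and $s_i$ of $E$ satisfy $\sum u_is_i=0$, then $\sum u_i's_i\in F(-D)$.
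\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde E:=\cO\cdot E$ be the vector bundle on $\pp^1$ spanned by $E$ inside its space of rational sections. Then $\widetilde E(-2D)\subset E$, and $E\to\widetilde E_{|D}$ is surjective. The kernel of this map lies between $\widetilde E(-2D)$ and $\widetilde E(-D)$, so it is an $\cO$-module. Define $F$ by
$$F(-2D):=E\cap \widetilde E(-D).$$
Then $F\supset\widetilde E\supset E$ and (i) holds. Moreover $\chi(F)=\chi(E)-rg+2rg=d+r$, so $\deg F=d$. It suffices to check (ii) at a cusp. There $tu_i'-u_i\in\cO_R$, and therefore
\[
t\sum u_i's_i=\sum (tu_i'-u_i)s_i\in E\cap t\widetilde E=t^2F.\qedhere
\]
\end{proof}

Put $V:=H^0(E)$ and $n:=\dim V$, and let $\ev\colon V\otimes\cO\to F$ be the evaluation map. A local section $\sigma$ of $V\otimes \cO$ is a $V$-valued function, so it can be differentiated. Set $S_0:=V\otimes\cO$ and
$$S_k:=\bigl\{\sigma:\ \ev(\sigma)=\ev(\sigma')=\dots=\ev(\sigma^{(k-1)})=0\bigr\}.$$
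By the Leibniz and chain rules, $S_k$ is an $\cO$-module independent of the coordinate, and
$$S_k\longrightarrow F\otimes K^k,\qquad \sigma\mapsto \ev(\sigma^{(k)})\,dt^k$$
is a well-defined $\cO$-linear map with kernel $S_{k+1}$. Let $G_k\cong S_k/S_{k+1}$ be its image. This filtration is dual to the classical one by osculating spaces of a scroll, see for instance \cite{LMP}. Part (iii) below is its Pl\"ucker formula.

\begin{lemma}\label{plucker}
The vector bundles $G_k$ have the following properties:
\begin{enumerate}
\item[(i)] $G_{k+1}\subset G_k\otimes K$, so their ranks do not increase;
\item[(ii)] $G_k\subset F\otimes K^k(-D)$ for $k\geq 1$;
\item[(iii)] $\sum_k \rk G_k=n$ and $\sum_k \deg G_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma\in S_{k+1}$ then $\sigma'\in S_k$, which gives (i). Part (ii) is Lemma \ref{lift}(ii) for $k=1$, and then follows from (i) for all $k$. The $S_k$ form a descending chain of subbundles, which stabilizes at a subbundle closed under differentiation. Such a subbundle is constant, say $U\otimes\cO$ with $U\subset V$. It is killed by $\ev$, so $U=0$. Thus the $G_k$ are the graded pieces of a finite filtration of $V\otimes\cO$, proving (iii).
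\end{proof}

In rank $1$ we recover the bound of Eisenbud and Harris \cite{EH}.

\begin{prop}\label{bn}
If $r=1$, then $h^0(E)\,h^1(E)\leq g$. In particular, \eqref{rankone} holds on $R$.
\end{prop}

\begin{proof}
We may assume $n\geq 1$. With $m:=h^1(E)=g-d+n-1$, Lemma \ref{plucker} gives
$$0\leq d+\sum_{k=1}^{n-1}(d-g-2k)=g-nm.$$
If $n,m\geq 2$, then $2(n+m-2)\leq nm\leq g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cusp}]
In view of \eqref{upper}, suppose that $E$ is as in \eqref{bad}. Since $m=n-d+2g-2$, we have $d\leq 2g-2$ and
\begin{equation}\label{degree}
d\leq g+2n-6,\quad\text{with equality only if $g$ is odd.}
\end{equation}
Write $F=\cO(a)\oplus\cO(b)$, where $a\geq b$ and $a+b=d$. By Lemma \ref{subpencil} and Proposition \ref{bn}, no line subbundle of $F$ contains two independent sections from $V$. In particular, $G_0$ has rank $2$.

\medskip
\noindent\emph{Step 1: $b\geq n-1$.}
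The projection $V\to H^0(\cO(b))$ has a kernel of dimension at most $1$. If the claim fails, then $b=n-2$, the projection is surjective, and its kernel contains some $s\neq 0$. At each cusp $p$, the surjection $V\to \cO(b)_{|2p}$ factors through the $2$-dimensional space $\bigl(E/F(-2D)\bigr)_p$, which therefore maps isomorphically to $\cO(b)_{|2p}$. Hence $s$ is a section of $\cO(a)$ vanishing on $2D$. This is impossible, because $a\leq d<2g$.

\medskip
\noindent\emph{Step 2: $G_1$ has rank $2$.}
Otherwise $G_1,\dots,G_{n-2}$ are line bundles, and there is a line subbundle $N\subset F$ with $G_k\subset N\otimes K^k(-D)$ for all $k\geq 1$. The quotient $B:=F/N$ has degree $c\geq b\geq n-1$. By \eqref{degree},
$$\deg G_k\leq d-c-g-2k\leq 2n-6-c-2k\qquad (1\leq k\leq n-2).$$

Let $s_i$ be a basis of $V$, with images $h_i\in H^0(B)$. Consider the map from $V\otimes\cO$ to the bundle of $1$-jets $J^1(B)$, given locally by
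$$\sigma=\sum s_i\otimes u_i\ \longmapsto\ \Bigl(\sum u_ih_i,\ \sum u_ih_i'\Bigr).$$
It has generic rank $2$, since the $h_i$ span a space of dimension at least $2$. If $\sigma\in S_1$, then $\sum u_ih_i=0$, and also $\sum u_i'h_i=0$ because $\ev(\sigma')\in N$. Differentiating the first relation gives $\sum u_ih_i'=0$. So the map kills $S_1$ and embeds $G_0$ in $J^1(B)$, whence $\deg G_0\leq 2c-2$. Adding up the degrees, we reach the contradiction
$$0\leq 2c-2+(n-2)(n-5-c)=-2(n-2)-(n-4)(c-n+1)<0.$$

\medskip
\noindent\emph{Step 3: the Pl\"ucker count.}
There is now an integer $j\geq 2$ such that $G_0,\dots,G_{j-1}$ have rank $2$ and the remaining $n-2j$ nonzero pieces $G_j,\dots,G_{n-j-1}$ have rank $1$. Step 1 and \eqref{degree} give $a\leq g+n-5$. By Lemma \ref{plucker}(ii),
\begin{align*}
\deg G_0&\leq d,\\
\deg G_1&\leq d-2g-4,\\
\deg G_k&\leq d-2g-4k<-8 &&(2\leq k<j),\\
\deg G_k&\leq a-g-2k\leq n-5-2k &&(j\leq k\leq n-j-1).
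\end{align*}
The numbers $n-5-2k$ in the last line add up to $-4(n-2j)$. Therefore
$$0=\sum_k\deg G_k\leq 2d-2g-4-8(j-2)-4(n-2j)=2(d-g-2n+6).$$

For even $g$ this contradicts \eqref{degree}. So $g$ is odd, $d=g+2n-6$, and equality holds throughout. This means that $j=2$, that
$$G_0=F,\qquad G_1=F\otimes K(-D),$$
and that $G_2$ is zero or a line bundle of degree $a-g-4$. Since $d$ is odd, we have $a>b$, so $G_2$ projects to zero in $\cO(b)\otimes K^2(-D)$.

\medskip
\noindent\emph{Step 4: residues.}
Write $\ev=(\alpha,\beta)$ according to the splitting of $F$. We have just seen that $\beta(\tau'')=0$ for all $\tau\in S_2$. Take a rational section $\sigma$ of $S_1$ with $\alpha(\sigma')=0$ and $\beta(\sigma')\neq 0$, and form the rational $1$-form
$$\omega:=\frac{\beta(\sigma'')}{\beta(\sigma')}\,dt.$$
Any other choice of $\sigma$ has the form $u\sigma+\tau$, with $u\neq 0$ a rational function and $\tau$ a rational section of $S_2$. This changes $\omega$ by $2\,du/u$. Translating the coordinate leaves $\omega$ unchanged, and passing from $x$ to $t=1/x$ changes it by $-2\,dt/t$. Thus the residues of $\omega$ modulo $2\mathbb{Z}$ do not depend on these choices.

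We compute the residue at a point $q$. Since $G_1=F\otimes K(-D)$, we may choose $\sigma$ regular at $q$, with $\beta(\sigma')$ a local generator of $\cO(b)(-D)$. If $q\notin D$, then $\omega$ is regular at $q$. If $q\in D$, then $\ev(\sigma')\in tF$. As $\ev$ is surjective, we can write $\sigma'=t\rho+\eta$ near $q$, with $\rho\in V\otimes\cO$ and $\eta\in S_1$. By Lemma \ref{plucker}(ii) we have $\ev(\eta')\in tF$, so
$$\beta(\sigma')=t\beta(\rho)\qquad\text{and}\qquad \beta(\sigma'')\equiv\beta(\rho)\pmod t.$$
Here $\beta(\rho)$ does not vanish at $q$, so the residue is $1$.

The Residue Theorem now shows that $g=\deg D$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A sheaf as in \eqref{bad} has degree between $0$ and $2g-2$, and in each such degree \eqref{bad} is a lower bound on $h^0$. By (c), the absence of these sheaves is an open condition in families. It holds for $R$, hence by (b) for some smooth curve, and hence on a dense open subset of $\mathcal{M}_g$. We conclude by \eqref{upper}.
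\end{proof}

\section{A complement: curves on $K3$ surfaces}

The following is \cite[Theorem 3]{BF}. We keep the bundle and the numerical strategy of that proof. Its stability analysis is replaced by Lazarsfeld's device of taking the kernel and image of an endomorphism \cite{La}, which Shatova \cite{Sh} also uses to cut such bundles into simple pieces.

\begin{theorem}
Let $X$ be a $K3$ surface with $\Pic(X)=\mathbb{Z}\cdot H$, where $H$ is ample and $H^2=2g-2\geq 6$. Every $C\in|H|$ satisfies $\Cliff_2(C)=\Cliff(C)=\lfloor\frac{g-1}{2}\rfloor$.
\end{theorem}

\begin{proof}
For a sheaf $G$ on $X$, put $s(G):=\chi(G)-\rk G$. If $G$ is simple and $c_1(G)=-kH$ with $k\geq 1$, then Serre duality gives $\chi(G,G)\leq 2$. By Riemann--Roch, this reads $\rk(G)\,s(G)\leq k^2(g-1)+1$. Expanding $(\rk G-2k)(s(G)-2k)\geq 0$ and rounding down, we get
\begin{equation}\label{simple}
\chi(G)\leq k(e+2)\quad\text{if}\quad \rk G,\ s(G)\geq 2k.
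\end{equation}

For a torsion-free sheaf $E$ on $C$ with $V:=H^0(E)$, let $M$ and $E'$ be the kernel and image of $V\otimes\cO_X\to E$. Then $M$ is a vector bundle of rank $h^0(E)$, with $H^0(M)=0$ and $c_1(M)=-\rk(E')H$. If $\rk E'=\rk E$, then $s(M)=h^1(E')\geq h^1(E)$.

Every nonzero subsheaf $G\subset M$ has $c_1(G)=-kH$ with $k\geq 1$. Indeed, a general projection embeds $G$ in $\cO_X^{\oplus \rk G}$, so $k\geq 0$, and if $k=0$ then $G^{\vee\vee}$ is a trivial subsheaf of $M$. If $k=1$, then $G$ is simple. For otherwise the finite-dimensional algebra $\operatorname{End}(G)$ has zero divisors, so some endomorphism has nonzero kernel and image, forcing $k\geq 2$. For $E$ of rank $1$ we can thus apply \eqref{simple} to $M$, and \eqref{rankone} holds on $C$.

Now let $E$ be as in \eqref{bad}. Lemma \ref{subpencil} gives $\rk E'=2$, so $M$ is not simple, by \eqref{simple}. Of two nonzero endomorphisms of $M$ with product zero, one has rank at most $n/2$. Its kernel $M_1$ and image $M_2$ both have $c_1=-H$, so they are simple, and $\rk M_1\geq 2$.

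We also have $\rk M_2\geq 2$. Otherwise there is a nonzero map $M\to\cO_X(-C)\subset\cO_X$. On $V\otimes\cO_X(-C)\subset M$, and hence on all of $M$, it is given by a nonzero linear form on $V$. This form induces a surjection $E'\to\cO_C$ whose kernel has $n-1$ independent sections, contradicting Lemma \ref{subpencil}.

From $\rk(M_i)\,s(M_i)\leq g$ we now get $s(M_i)\leq e$. Since $s(M_1)+s(M_2)\geq m>e+2$, both $s(M_i)$ are at least $2$. Then \eqref{simple} gives $n+m\leq\chi(M_1)+\chi(M_2)\leq 2e+4$, contradicting \eqref{bad}. We conclude by \eqref{upper}.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[BF]{BF} B. Bakker and G. Farkas, \emph{The Mercat Conjecture for stable rank $2$ vector bundles on generic curves}, arXiv:1511.03253.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

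\bibitem[FO]{FO} G. Farkas and A. Ortega, \emph{Higher rank Brill--Noether theory on sections of $K3$ surfaces}, arXiv:1102.0276.

\bibitem[FL]{FL} S. Feyzbakhsh and C. Li, \emph{Higher rank Clifford indices of curves on a $K3$ surface}, arXiv:1810.10825.

\bibitem[LN]{LN} H. Lange and P. E. Newstead, \emph{Clifford indices for vector bundles on curves}, arXiv:0811.4680.

\bibitem[LMP]{LMP} A. Lanteri, R. Mallavibarrena and R. Piene, \emph{Inflectional loci of scrolls}, arXiv:math/0612403.

\bibitem[La]{La} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[Me]{Me} V. Mercat, \emph{Clifford's theorem and higher rank vector bundles}, Internat. J. Math. \textbf{13} (2002), 785--796.

\bibitem[Sh]{Sh} I. Shatova, \emph{Brill--Noether generality of curves and $K3$ surfaces}, arXiv:2601.14709.

\bibitem[Si]{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

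\end{thebibliography}

\end{document}
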